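\documentclass[a4paper,reqno,10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal G}
\newcommand{\U}{\mathcal U}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}{\textsc{v}}
\newcommand{\ta}{\widetilde a}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\arctanh}{\operatorname{arctanh}}

\title{Stable standing waves for a NLS on star graphs\\ by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The subcritical focusing Schr\"odinger equation on a star graph with an attractive delta interaction at the vertex has one symmetric standing wave for each value of the mass. Adami, Cacciapuoti, Finco and Noja showed that this wave is always a local minimizer of the energy at fixed mass, and is orbitally stable.

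\noindent
We give an elementary proof of both facts. It also provides an explicit set on which the wave is the unique minimizer up to phase.

\noindent
The proof rests on one identity: at fixed mass, the energy is a square plus a function of the amplitude at the vertex. No spectral analysis, compactness theorem or abstract stability criterion is used.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The Nonlinear Schr\"odinger Equation (NLS) on a metric graph models waves in branched optical fibers and condensates. A central question is which of its {\em standing waves} $e^{i\om t}\Phi$ are stable (see \cite{knp} for a review).

The basic example is the star graph $\G$, formed by $N$ halflines issuing from a vertex $\vv$, with a delta interaction of strength $-\alpha<0$ at $\vv$. For each $\om>\alpha^2/N^2$ it carries a positive stationary state $\Psi_\om$ that is the same on all edges. If its mass is small, then $\Psi_\om$ minimizes the energy among all functions of that mass \cite{acfn-aihp}. For $N\ge3$ and large mass this is false, because a soliton far from the vertex has lower energy. Nevertheless, Adami, Cacciapuoti, Finco and Noja \cite{acfn-stable} obtained the following result, of which we give a new proof.

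\medskip
\noindent
{\bf Theorem 1.} {\em Let $N\geq3$, $0<\mu<2$, $\alpha>0$ and $\om>\alpha^2/N^2$. Then the symmetric standing wave $e^{i\om t}\Psi_\om$ of Eq.~\eqref{schrod} is orbitally stable in $H^1(\G)$.}

\medskip
To make the statement precise, denote the distance from the orbit of $\Psi_\om$ by
\[
d(\Phi):=\min_{\theta\in\mathbb R}\|\Phi-e^{i\theta}\Psi_\om\|_{H^1(\G)}.
\]
Orbital stability means that for every $\ve>0$ there is $\delta>0$ such that each solution with $d(\Phi(0))<\delta$ satisfies $d(\Phi(t))<\ve$ at all times.

The result has a variational counterpart, also due to \cite{acfn-stable}. We prove it in a more precise form, in which the unspecified neighbourhood of $\Psi_\om$ is replaced by the set
\begin{equation}\label{defU}
\U:=\Big\{\Phi\in H^1(\G):\ \|\Phi\|_{L^\infty(\G)}^{2\mu}\le|\Phi(\vv)|^{2\mu}+(\mu+1)\frac{\alpha^2}{N^2}\Big\}.
\end{equation}
This set does not depend on $\om$, and contains every function whose modulus is maximal at the vertex.

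\medskip
\noindent
{\bf Theorem 1'.} (Variational version) {\em Under the hypotheses of Theorem 1, the minimizers of the energy among the functions in $\U$ with the same mass as $\Psi_\om$ are exactly the functions $e^{i\theta}\Psi_\om$, $\theta\in\mathbb R$. Moreover, $\U$ contains $\{d\le\ve_0\}$ for some $\ve_0>0$. In particular, $\Psi_\om$ is a local minimizer of the energy at fixed mass, strict up to phase.}

\medskip
The proof in \cite{acfn-stable} replaces a function by $N$ pieces of soliton, using the solution of a minimum problem on the halfline \cite{ast}. It then controls the Hessian of the resulting $N$-dimensional problem through the stability theory on the line \cite{foo}, and concludes by the theory of Grillakis, Shatah and Strauss \cite{gss}. The proofs by Angulo Pava and Goloshchapova \cite{ag} and by Kairzhan \cite{kairzhan} also rely on \cite{gss}. They verify its spectral hypotheses by extension theory and by Sturm theory, respectively.

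Here we use instead the first-order equation satisfied by a soliton tail. Given $\Phi\in\U$, we select the frequency of the symmetric state that has the same amplitude as $\Phi$ at the vertex, and complete the square associated with that frequency. What is left is an explicit function of one variable, whose derivative has the sign of a difference of two masses. This gives Theorem 1', and Theorem 1 then follows from Gronwall's inequality. The only result on the NLS that we quote is well-posedness with the conservation laws.

The ingredients have classical antecedents. Completing a square with a first-order equation is the device of Bogomol'nyi \cite{bogomolnyi}, and is close to Sz.-Nagy's proof of sharp one-dimensional interpolation inequalities \cite{nagy}. Constantin and Strauss \cite{cs} used an identity involving a square and a point value to prove the stability of peakons. Adapting the frequency to the competitor, and then using the monotonicity of the mass, is an idea of Shatah \cite{shatah}. The vertex amplitude is one of the $N$ coordinates used in \cite{acfn-stable}, and the final argument by contradiction is that of Cazenave and Lions \cite{cl}. Our contribution is the identity \eqref{identity}, in which the frequency is read off at the vertex, and its use in place of the spectral and variational analysis.

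Section \ref{sec:setting} fixes the notation and describes $\Psi_\om$. Section \ref{sec:identity} contains the identity. Theorem 1' is proved in Section \ref{sec:minimality}, and Theorem 1 in Section \ref{sec:orbital}.

\section{Setting, notation, previous results}\label{sec:setting}

Each edge of $\G$ is a copy of $[0,+\infty)$, with $\vv$ at the origin. A function $\Phi$ on $\G$ is an $N$-tuple $(\phi_1,\dots,\phi_N)$ of complex functions, and all operations act componentwise. The space $H^1(\G)$ consists of the $N$-tuples in $H^1(0,+\infty)$ with a common value $\Phi(\vv)$ at the origin. We write $\|\cdot\|_p$ for the norm of $L^p(\G)$, and recall that $\|\Phi\|_\infty^2\le2\|\Phi\|_2\|\Phi'\|_2\le\|\Phi\|_{H^1(\G)}^2$.

The equation is
\begin{equation}\label{schrod}
i\partial_t\Phi=H\Phi-|\Phi|^{2\mu}\Phi,
\end{equation}
where $H\Phi=-\Phi''$ on the functions $\Phi\in H^1(\G)$ with components in $H^2(0,+\infty)$ and $\sum_j\phi_j'(0)=-\alpha\Phi(\vv)$. The mass and the energy are
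\[
Q(\Phi)=\|\Phi\|_2^2,\qquad
E(\Phi)=\frac12\|\Phi'\|_2^2-\frac1{2\mu+2}\|\Phi\|_{2\mu+2}^{2\mu+2}-\frac\alpha2|\Phi(\vv)|^2 .
\]
Both are continuous on $H^1(\G)$ and invariant under phase rotations. We set $\beta:=\alpha/N$ and, for $a\ge0$ and $s\ge0$ with $s^{2\mu}\le(\mu+1)\lambda(a)$,
\begin{equation}\label{defg}
\lambda(a):=\beta^2+\frac{a^{2\mu}}{\mu+1},\qquad
g_a(s):=\sqrt{\lambda(a)-\frac{s^{2\mu}}{\mu+1}} .
\end{equation}
Notice that $g_a(a)=\beta$, and that $\Phi\in\U$ precisely when $g_a(|\Phi|)$, with $a=|\Phi(\vv)|$, is defined on the whole graph. We shall need three facts.

\smallskip
1. For $0<\mu<2$, every initial datum in $H^1(\G)$ gives rise to a unique global solution of \eqref{schrod}, continuous in time with values in $H^1(\G)$, along which $Q$ and $E$ are constant \cite[Section 2]{acfn-jde}.

\smallskip
2. For $\om>\beta^2$, all the components of $\Psi_\om$ are equal to the decreasing function
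\[
\psi(x)=[(\mu+1)\om]^{\frac1{2\mu}}\sech^{\frac1\mu}\Big(\mu\sqrt\om\,x+\arctanh\frac\beta{\sqrt\om}\Big).
\]
From now on $\om$ is fixed, and $\ta:=\psi(0)$, $M:=Q(\Psi_\om)$. If $y>0$ denotes the argument of $\sech$, then both $-\psi'/\psi$ and $(\om-\psi^{2\mu}/(\mu+1))^{1/2}$ equal $\sqrt\om\tanh y$, which is $\beta$ at $x=0$. Hence
\begin{equation}\label{tail}
\lambda(\ta)=\om,\qquad \psi'+h(\psi)=0,\qquad\text{where } h(z):=g_{\ta}(|z|)\,z .
\end{equation}
Up to phase, $\Psi_\om$ is the only nonzero symmetric stationary state of frequency $\om$. Indeed, the common component $\phi$ of such a state satisfies $|\phi'|^2=\om|\phi|^2-|\phi|^{2\mu+2}/(\mu+1)$, by integration of the stationary equation, and $\phi'(0)=-\beta\phi(0)$. This forces $|\phi(0)|=\ta$, and so determines the Cauchy data up to phase.

\smallskip
3. Since $\beta>0$, we can fix $\ve_0\in(0,\ta)$ so small that
\[
(\ta+\ve_0)^{2\mu}<(\mu+1)\lambda(\ta-\ve_0).
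\]
If $d(\Phi)\le\ve_0$, then $\|\Phi\|_\infty\le\ta+\ve_0$ and $|\Phi(\vv)|\ge\ta-\ve_0$, so $\Phi\in\U$. Furthermore, $g_{\ta}$ is bounded away from zero on $[0,\ta+\ve_0]$, so that $sg_{\ta}'(s)=-\mu s^{2\mu}/((\mu+1)g_{\ta}(s))$ is bounded there. Thus $h$ is Lipschitz on the disc $\{z\in\mathbb C:|z|\le\ta+\ve_0\}$. We call $L$ its Lipschitz constant.

\section{The energy identity}\label{sec:identity}

Define the {\em reduced energy} as the continuous function
\begin{equation}\label{defF}
F(a):=N\int_0^a s\,g_a(s)\,ds-\frac\alpha2a^2-\frac M2\lambda(a),\qquad a\ge0 .
\end{equation}

\begin{proposition}\label{prop:identity}
Let $\Phi\in\U$ and $a=|\Phi(\vv)|$. Then
\begin{equation}\label{identity}
E(\Phi)+\frac{\lambda(a)}2\big(Q(\Phi)-M\big)=\frac12\big\|\Phi'+g_a(|\Phi|)\Phi\big\|_2^2+F(a).
\end{equation}
In particular, $E(\Psi_\om)=F(\ta)$.
\end{proposition}

\begin{proof}
Expand the square. The mixed term is an exact derivative: on each edge the function $\rho=|\phi_j|^2$ belongs to $W^{1,1}(0,+\infty)$ and goes from $a^2$ to $0$, so that, whether or not $\rho$ is monotone,
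\[
\int_0^\infty g_a(|\phi_j|)\operatorname{Re}(\overline{\phi_j}\phi_j')\,dx
=\frac12\int_0^\infty g_a(\sqrt\rho)\,\rho'\,dx=-\int_0^a s\,g_a(s)\,ds .
\]
Summing over the edges and using \eqref{defg},
\[
\frac12\big\|\Phi'+g_a(|\Phi|)\Phi\big\|_2^2
=\frac12\|\Phi'\|_2^2+\frac{\lambda(a)}2Q(\Phi)-\frac{\|\Phi\|_{2\mu+2}^{2\mu+2}}{2\mu+2}-N\int_0^a s\,g_a(s)\,ds .
\]
Adding $F(a)$ gives \eqref{identity}. For $\Phi=\Psi_\om$ the square vanishes by \eqref{tail}.
\end{proof}

\section{Local minimality of $\Psi_\om$}\label{sec:minimality}

By \eqref{identity}, it remains to study a function of one variable.

\begin{proposition}\label{prop:F}
The function $F$ is strictly decreasing on $[0,\ta]$ and strictly increasing on $[\ta,+\infty)$.
\end{proposition}

\begin{proof}
Let $a>0$. Since $g_a\ge\beta$ on $[0,a]$, we may differentiate under the integral in \eqref{defF}. The boundary term $Na\,g_a(a)=\alpha a$ cancels the derivative of $-\alpha a^2/2$, and we are left with
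\[
F'(a)=\frac{\lambda'(a)}2\big(m(a)-M\big),\qquad m(a):=N\int_0^a\frac{s\,ds}{g_a(s)} .
\]
By \eqref{tail}, the substitution $s=\psi(x)$ gives $m(\ta)=N\int_0^\infty\psi^2\,dx=M$. The substitution $s=at$ gives
\[
m(a)=N\int_0^1\Big(\frac{\beta^2}{a^4}+\frac{1-t^{2\mu}}{(\mu+1)\,a^{4-2\mu}}\Big)^{-1/2}t\,dt ,
\]
which is strictly increasing in $a$ because $\mu\le2$. As $\lambda'(a)>0$, the derivative $F'(a)$ has the sign of $a-\ta$.
\end{proof}

\noindent
{\em Proof of Theorem 1'.} The inclusion $\{d\le\ve_0\}\subset\U$ is point 3 of Section \ref{sec:setting}. Let $\Phi\in\U$ have mass $M$, and let $a=|\Phi(\vv)|$. By Propositions \ref{prop:identity} and \ref{prop:F},
\[
E(\Phi)\ge F(a)\ge F(\ta)=E(\Psi_\om).
\]
If equality holds throughout, then $a=\ta$ and $\Phi'+h(\Phi)=0$. After a phase rotation, each $\phi_j$ solves the same Cauchy problem as $\psi$. Since $(|\phi_j|^2)'=-2g_{\ta}(|\phi_j|)|\phi_j|^2\le0$, it stays in the disc where $h$ is Lipschitz. Therefore $\phi_j=\psi$ for every $j$. \qed

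\section{Orbital stability}\label{sec:orbital}

We have just used uniqueness for the equation $\phi'+h(\phi)=0$. Stability comes from continuous dependence for the same equation.

\begin{proposition}\label{prop:sequences}
If $d(\Phi_n)\le\ve_0$, $Q(\Phi_n)\to M$ and $E(\Phi_n)\to E(\Psi_\om)$, then $d(\Phi_n)\to0$.
\end{proposition}

\begin{proof}
Rotating the phases, we may assume that $a_n:=\Phi_n(\vv)$ is positive. The sequence $a_n$ is bounded and $\Phi_n\in\U$, so \eqref{identity} yields
\[
\frac12\big\|\Phi_n'+g_{a_n}(|\Phi_n|)\Phi_n\big\|_2^2+\big(F(a_n)-F(\ta)\big)\longrightarrow0 .
\]
By Proposition \ref{prop:F}, both terms are nonnegative, so both tend to zero, and $a_n\to\ta$. Since $|g_{a_n}-g_{\ta}|\le|\lambda(a_n)-\om|^{1/2}$ on $[0,\ta+\ve_0]$, it follows that
\[
R_n:=\Phi_n'+h(\Phi_n)\longrightarrow0\quad\text{in }L^2(\G).
\]
Let $W_n:=\Phi_n-\Psi_\om$. Subtracting \eqref{tail} and using the Lipschitz bound on $h$,
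\begin{equation}\label{lip}
|W_n'|\le|R_n|+L|W_n|\quad\text{a.e. on }\G .
\end{equation}
On each edge, the inequalities of Cauchy--Schwarz and Gronwall then give
\[
|W_n(x)|\le\big(|a_n-\ta|+\sqrt x\,\|R_n\|_2\big)e^{Lx}\longrightarrow0 .
\]
Thus $\Phi_n\to\Psi_\om$ pointwise. As the masses converge too, Fatou's lemma applied to $2|\Phi_n|^2+2\Psi_\om^2-|W_n|^2\ge0$ shows that $\|W_n\|_2\to0$. By \eqref{lip}, also $\|W_n'\|_2\to0$.
\end{proof}

\noindent
{\em Proof of Theorem 1.} Suppose that stability fails for some $\ve$, which we may take in $(0,\ve_0]$. By continuity in time, there are solutions $\Phi_n(t)$ and times $t_n$ such that
\[
d(\Phi_n(0))\to0,\qquad d(\Phi_n(t_n))=\ve .
\]
The conservation laws give $Q(\Phi_n(t_n))\to M$ and $E(\Phi_n(t_n))\to E(\Psi_\om)$. Then $d(\Phi_n(t_n))\to0$ by Proposition \ref{prop:sequences}, a contradiction. \qed

\begin{remark}
The assumption $N\ge3$ was never used, so the proof also covers the halfline and the line. Theorem 1' and Proposition \ref{prop:sequences} hold, with the same proofs, for the critical power $\mu=2$.
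\end{remark}

\end{document}
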